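\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\Pro}{\mathrm{Pr}}
\newcommand{\nar}{\mathrm{nar}}
\newcommand{\cdes}{\mathrm{cdes}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\Nar}{\mathrm{Nar}}
\newcommand{\Eul}{\mathrm{Eul}}
\DeclareMathOperator{\tr}{tr}

\title[Refined Cyclic Sieving for Staircase Plane Partitions]{Refined Cyclic Sieving for Staircase Plane Partitions via Canonical Bases and Theta Functions}
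\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins, Kim, and Pfannerer proved cyclic sieving for promotion of staircase plane partitions of height two. We show that it holds in every height and refines in two ways. First, the plane partitions with a given number of cyclic descents exhibit cyclic sieving with respect to a major index. We deduce this from the modular invariance of a space of vector-valued theta functions, by an argument valid for every minuscule crystal. Second, the plane partitions with a given alternating sum of entries exhibit cyclic sieving under the square of promotion, with respect to higher analogues of the $q$-Narayana numbers. For this we specialize Lusztig's canonical basis at a fourth root of unity.
\end{abstract}

\maketitle

\section{Introduction}

For a finite poset $P$ and an integer $m\geq 1$, write $\PP^m(P)$ for the set of order-preserving maps $P\to\{0,\ldots,m\}$. The piecewise-linear \dfn{rowmotion} of Einstein and Propp~\cite{EP} permutes this set. Hopkins~\cite{Hop} predicted that a product formula for $\#\PP^m(P)$ should come with a $q$-analogue describing the orbits. The description takes the form of \dfn{cyclic sieving}~\cite{RSW}: a triple $(X,\langle c\rangle\simeq\ZZ/N\ZZ,f(q))$ exhibits it if $c^k$ has $f(e^{2\pi\ii k/N})$ fixed points on $X$ for every $k$. (The action need not be faithful, and $\ii=\sqrt{-1}$.) For the staircase $\delta_{n-1}=(n-1,\ldots,1)$, where $n\geq2$, the prediction is as follows.

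\begin{conj}[{\cite{Hop}, \cite[Conjecture~4.23]{PPSS}}]\label{conj}
The action of $\ZZ/2n\ZZ$ on $\PP^m(\delta_{n-1})$ by rowmotion exhibits cyclic sieving with the $q$-multi-Catalan number
\[
\Omega(q):=\prod_{1\leq i\leq j\leq n-1}\frac{1-q^{i+j+2m}}{1-q^{i+j}}.
\]
\end{conj}

The case $m=1$ is due to Armstrong, Stump, and Thomas~\cite{AST}, and the case $m=2$ is the main theorem of Hopkins, Kim, and Pfannerer~\cite{HKP}. For related results on rectangles and other minuscule posets, see Rhoades~\cite{Rho} and Rush~\cite{Rush}. As in~\cite{HKP}, we replace rowmotion by the conjugate operator of \dfn{promotion} $\Pro$, and we identify $\PP^m(\delta_{n-1})$ with the set $\mathcal D^m_n$ of \dfn{fans} of $m$ weakly nested Dyck paths of length $2n$.

In height one, more than Conjecture~\ref{conj} is known. Reiner, Stanton, and White~\cite[Theorem~7.2]{RSW} proved cyclic sieving for noncrossing partitions with a given number of blocks, with the $q$-Narayana numbers as sieving polynomials. Alexandersson, Linusson, Potka, and Uhlin~\cite[Corollary~28]{ALPU} proved it for two-row rectangular tableaux with a given number of cyclic descents. We extend both refinements to all heights.

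Let $x\in\mathcal D_n^m$ and $1\leq i<2n$. Give a path the score $1$ if its steps $i,i+1$ form a peak, $-1$ if they form a valley, and $0$ otherwise. Let $h_i(x)$ be the maximum, over $0\leq j\leq m$, of the total score of the top $j$ paths. Put $H_i(x):=\lceil h_i(x)/2\rceil$ and $H_{2n}(x):=H_{2n-1}(\Pro\,x)$. The \dfn{cyclic descent number} and \dfn{major index} of $x$ are
\[
\cdes(x):=\sum_{i=1}^{2n}H_i(x),\qquad \maj(x):=\sum_{i=1}^{2n-1}iH_i(x).
\]

\begin{thm}\label{thm:cdes}
Let $n\geq2$ and $m\geq1$. Promotion preserves $\cdes$, and for every $r$ the action of $\langle\Pro\rangle\simeq\ZZ/2n\ZZ$ on $\{x\in\mathcal D_n^m:\cdes(x)=r\}$ exhibits cyclic sieving with
\[
\Eul_r(q):=q^{n\binom{m+1}{2}}\sum_{\cdes(x)=r}q^{\maj(x)}.
\]
Moreover $\sum_r\Eul_r(q)\equiv\Omega(q)\pmod{q^{2n}-1}$. In particular, Conjecture~\ref{conj} holds for all $n$ and $m$.
\end{thm}

The \dfn{Narayana statistic} $\nar(x)$ is the total number of up steps of $x$ in even positions. In terms of the plane partition it is, up to a constant, an alternating sum of the entries. Below, $s_{2\lambda}$ is the Schur polynomial of shape $(2\lambda_1,2\lambda_2,\ldots)$.

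\begin{thm}\label{thm:nar}
Let $n\geq2$ and $m\geq1$. Then $\nar(\Pro\,x)=m(n-1)-\nar(x)$, and for every $j$ the action of $\langle\Pro^2\rangle\simeq\ZZ/n\ZZ$ on $\{x\in\mathcal D_n^m:\nar(x)=j\}$ exhibits cyclic sieving with
\[
\Nar_j(q):=\sum_{\lambda\vdash j,\ \lambda_1\leq m}s_{2\lambda}(q,q^2,\ldots,q^{n-1}).
\]
Moreover $\sum_j\Nar_j(q)=\Omega(q)$.
\end{thm}

For $m=1$ these are the results of~\cite{ALPU} and~\cite{RSW}. We have found neither refinement in the literature for any $m\geq2$. The statistic $\maj$ is a crystal energy function. Cyclic sieving on the whole of $\mathcal D_n^m$ with the energy generating function is~\cite[Theorem~4.22]{PPSS}, which builds on Fontaine--Kamnitzer~\cite{FK} and Westbury~\cite{Wes}.

Both of our proofs start from Lusztig's canonical basis~\cite{Lus} for the invariants in a tensor power of the spin representation. Westbury~\cite{Wes} showed that rotation of the tensor factors permutes this basis by promotion.

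For Theorem~\ref{thm:cdes} we set the quantum parameter to $1$. We consider theta functions in $2n$ variables that take values in the invariant space and vanish to prescribed orders along the diagonals. Points of finite order on the elliptic curve act on these functions by translation. When the curve degenerates, the trace of translation along one period becomes a major index generating function at a root of unity, while the trace of translation along the other period counts fixed points of promotion. The modular transformation $\tau\mapsto-1/\tau$ exchanges the periods, so the traces agree. Varying the level of the theta functions separates the values of $\cdes$.

For Theorem~\ref{thm:nar} we set the quantum parameter to $\ii$. The invariant space then becomes an irreducible representation of $\mathrm{Sp}_{2n-2}$. This makes the character computation of~\cite[\S4]{HKP} available in every height, and a one-parameter subgroup records the Narayana statistic.

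Section~\ref{sec:comb} fixes the combinatorial conventions, and Section~\ref{sec:crystal} collects what we need about crystals and canonical bases. The two arguments occupy Sections~\ref{sec:theta} and~\ref{sec:symp}. Section~\ref{sec:future} lists some questions that we leave open.

\begin{remark}
The theta function argument applies to any minuscule representation (Theorem~\ref{thm:general}). For the vector representation of a special linear group, the statement is one suggested in~\cite{ALPU}. Refinements by cyclic descents for words are due to Ahlbach and Swanson~\cite{AS}. Theta functions with vanishing conditions are familiar from conformal blocks on the torus~\cite{FW}, and our definition is modeled on that theory, although we use none of its results.
\end{remark}

\section{Combinatorial background}\label{sec:comb}

\subsection{Staircase plane partitions and fans of Dyck paths}

We write an element of $\PP^m(\delta_{n-1})$ as an array of integers $0\leq\pi_{i,j}\leq m$, for $i,j\geq1$ and $i+j\leq n$, with weakly decreasing rows and columns. The \dfn{toggle} at $(i,j)$ replaces $\pi_{i,j}$ by
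\[
\min(\pi_{i-1,j},\pi_{i,j-1})+\max(\pi_{i+1,j},\pi_{i,j+1})-\pi_{i,j},
\]
where a missing entry counts as $m$ in the minimum and as $0$ in the maximum. Rowmotion applies the toggles in order of increasing $i+j$, and promotion in order of increasing $j-i$. The two operators are conjugate~\cite{SW}.

The boundaries of the $m$ diagrams $\{(i,j):\pi_{i,j}\geq t\}$, for $1\leq t\leq m$, form a fan of Dyck paths. This is a bijection onto $\mathcal D_n^m$~\cite[\S2]{HKP}. We record a fan as an $m\times2n$ matrix of signs, with $+$ for an up step and with the top path in the first row. Adding the cell $(i,j)$ to a diagram moves an up step from position $n+j-i$ to the next position. Hence
\[
\nar=m\lfloor n/2\rfloor-\sum_{i,j}(-1)^{n+i+j}\pi_{i,j}.
\]

\subsection{An example}

\begin{example}
For $n=3$ and $m=2$ there are $14$ fans, in four promotion orbits. In the table, $h_6(x):=h_5(\Pro\,x)$.
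\[
\begin{array}{c|c|c|l}
\text{orbit size}&(h_1,\ldots,h_6)\text{ up to rotation}&\cdes&\text{values of }\maj\\ \hline
3&(2,0,0,2,0,0)&2&3,5,7\\
2&(2,0,2,0,2,0)&3&6,9\\
3&(1,1,0,1,1,0)&4&8,10,12\\
6&(2,0,1,1,1,0)&4&7,9,9,11,11,13
\end{array}
\]
We get $\Eul_4(-1)=-3+6=3$, which is the number of fixed points of $\Pro^3$ with $\cdes=4$. The last two orbits do not exhibit cyclic sieving separately with their own parts of $\Eul_4$. So Theorem~\ref{thm:cdes} does not hold orbit by orbit.

The halving in the definition of $H_i$ is also needed. The second orbit is the whole level set $\sum h_i=6$, and $\sum ih_i$ is constant modulo $6$ on it.
\end{example}

\section{Crystals and canonical bases}\label{sec:crystal}

\subsection{Minuscule crystals}

Let $G$ be a simply connected simple complex group with simple roots $\alpha_j$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. Let $V$ be a minuscule representation with highest weight $\omega$, set of weights $B$, and weight basis $(e_b)_{b\in B}$. Weights are compared in dominance order.

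Words in $B$ form a crystal, as follows. For a given $j$, mark a letter $b$ with $\pm$ if $\langle b,\alpha_j^\vee\rangle=\pm1$, and pair marks $+$ with later marks $-$ as parentheses. Then $\tilde f_j$ subtracts $\alpha_j$ from the leftmost unpaired $+$, and $\tilde e_j$ adds $\alpha_j$ to the rightmost unpaired $-$.

Fix $N\geq3$, and let $X\subseteq B^N$ be the set of highest weight words of weight zero. \dfn{Promotion} of $x\in X$ is defined in three steps~\cite{Wes}. Delete the first letter, which leaves a lowest weight word of weight $-\omega$. Raise this to the highest weight word in its component. Finally, append the lowest weight of $B$.

Let $\mathcal U_r$ be the span of the products of at most $r$ elements of $\mathrm{Lie}(G)$ in its enveloping algebra. Let $\deg b$ be the least $r$ with $e_b\in\mathcal U_re_\omega$. Each component of $B^2$ has a highest weight word $\omega b$, and we define $H$ to be $\deg b$ on that component. Let $\cF_r\subseteq V\otimes V$ be the sum of the corresponding irreducible summands $V(\omega+b)$ with $\deg b\leq r$. As a sum of isotypic components, $\cF_r$ is stable under exchanging the factors. The exchange fixes $\cF_0=V(2\omega)$ pointwise.

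\begin{lemma}\label{lem:deg}
If $b\leq b'$ in $B$, then $\deg b\geq\deg b'$. Also $e_\omega\otimes\mathcal U_re_\omega\subseteq\cF_r$.
\end{lemma}

\begin{proof}
Suppose $b<b'$. These weights have the same length, so $(b,b'-b)<0$. Hence some $\alpha_j$ occurring in $b'-b$ has $(b,\alpha_j)<0$, and then $b+\alpha_j\in B$ and $b+\alpha_j\leq b'$. Thus $e_{b'}$ is obtained from $e_b$ by raising operators, and these preserve $\mathcal U_re_\omega$. This gives the first claim. The second follows because $e_\omega\otimes e_b$ can have a nonzero component in $V(\omega+b')$ only if $b'\geq b$.
\end{proof}

For a word $w$, put $H_i(w):=H(w_iw_{i+1})$. For $x\in X$, put $H_N(x):=H_{N-1}(\Pro\,x)$, $\cdes(x):=\sum_{i\leq N}H_i(x)$, and $\maj(x):=\sum_{i<N}iH_i(x)$. In Section~\ref{sec:theta} we prove the following.

\begin{thm}\label{thm:general}
For every minuscule $V$, every $N\geq3$, and every $r$, promotion acts on $\{x\in X:\cdes(x)=r\}$. This action of $\ZZ/N\ZZ$ exhibits cyclic sieving with
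\[
q^{N\langle\omega,\rho^\vee\rangle}\sum_{\cdes(x)=r}q^{\maj(x)}.
\]
\end{thm}

If $X\neq\emptyset$, then $N\omega$ is in the root lattice, so the exponent $N\langle\omega,\rho^\vee\rangle$ is an integer.

\subsection{The spin crystal}

Take $G=\mathrm{Spin}_{2m+1}$, let $V$ be the spin representation, and let $N=2n$. A letter $\frac12(\pm1,\ldots,\pm1)$ is a column of $m$ signs. For $j<m$, subtracting $\alpha_j$ moves a $+$ from row $j$ to row $j+1$. Subtracting $\alpha_m$ turns a $+$ in the last row into a $-$. Here $X=\mathcal D_n^m$, and crystal promotion agrees with promotion of plane partitions; see~\cite{PRW,PPSS} and~\cite[\S\S2--3]{HKP}. We have $N\langle\omega,\rho^\vee\rangle=n\binom{m+1}2$.

\begin{lemma}\label{lem:spin}
For the spin crystal, $H_i=\lceil h_i/2\rceil$ for $i<2n$, and $\nar(\Pro\,x)=m(n-1)-\nar(x)$.
\end{lemma}

\begin{proof}
Consider the sequence of row scores of a two-letter word. The operator $\tilde f_m$ changes the last score from $0$ to $-1$ or back. For $j<m$, the operator $\tilde f_j$ either exchanges a zero score with an adjacent score, or changes two adjacent scores from $(0,0)$ to $(-1,1)$ or back. None of these moves alters the maximal partial sum $h$. For a highest weight word $\omega b$, the number $h$ counts the minus signs in $b$. A root vector changes one or two signs, and any one or two minus signs can be created in this way. So $\deg b=\lceil h/2\rceil$.

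For the second claim, note that the operators $\tilde e_j$ with $j<m$ preserve the number of plus signs in each column. The component of $x_2\cdots x_{2n}$ is isomorphic to $B$. So whenever $\tilde e_m$ is applied during promotion, the last row has exactly one unpaired sign. The signs before it are paired among themselves, so it sits in an odd position. Hence the even columns of $\Pro\,x$ contain as many plus signs as the columns $3,5,\ldots,2n-1$ of $x$. This number is $mn-\nar(x)-m$.
\end{proof}

\subsection{The canonical basis}

We return to a general minuscule $V$. Normalize the invariant form so that short roots have $(\alpha,\alpha)=2$. The quantum group with parameter $v$ acts on the span of the $e_b$. Its generators satisfy $\mathsf K_je_b=v^{(\alpha_j,b)}e_b$ and $\mathsf F_je_b=e_{b-\alpha_j}$, which is read as zero if $b-\alpha_j\notin B$. On a tensor product, $\mathsf F_j$ acts as $\mathsf F_j\otimes1+\mathsf K_j\otimes\mathsf F_j$. These conventions differ from those of~\cite{Lus} by reversing the factors and inverting $v$.

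For a word $w$, write $e_w$ for the corresponding pure tensor. Write $w'>w$ if $w'_i>w_i$ at the first position where the words differ.

\begin{thm}[{Lusztig~\cite[Chapter~27 and \S28.2]{Lus}, Westbury~\cite{Wes}}]\label{thm:lusztig}
The $L$th tensor power has a basis $(C_w)_{w\in B^L}$ of weight vectors with the following properties.
\begin{enumerate}
\item We have $C_w\in e_w+\sum_{w'>w}\ZZ[v]e_{w'}$.
\item Fix a block of consecutive factors and an upward closed set $\Lambda$ of dominant weights. For the action on that block, the sum of the isotypic components with highest weight in $\Lambda$ is spanned by those $C_w$ whose subword in the block lies in a component with highest weight in $\Lambda$. This also holds at $v=1$.
\item Let $L=N$, and for $x\in X$ let $\xi_x$ extract the coefficient of $C_x$. The $\xi_x$ form a basis of the invariant functionals. With $\epsilon:=(-1)^{\langle\omega,2\rho^\vee\rangle}$, they satisfy
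\begin{equation}\label{eq:rot}
\xi_{\Pro\,x}(e_{w_2\cdots w_Nw_1})=\epsilon\,v^{(2\rho,w_1)}\,\xi_x(e_w).
\end{equation}
\end{enumerate}
\end{thm}

The normalization in~\eqref{eq:rot} can be checked on the invariant pairings of $V$ with $V^*$. Their values change by the factor $-v^{(\rho,\alpha_j)}$ when the first letter is lowered by $\alpha_j$.

Now set $v=1$. Let $I:=(V^{\otimes N})^G$, and let $\bar C_x$ be the image of $C_x$ under the equivariant projection to $I$. Let $c$ move the first tensor factor to the end. Write $\cF^i_r$ for the subspace of a tensor power obtained by placing $\cF_r$ in factors $i,i+1$. In $V^{\otimes N}$ we read these indices modulo $N$.

\begin{lemma}\label{lem:basis}
The $\bar C_x$, for $x\in X$, form a basis of $I$, and $c\,\bar C_x=\epsilon\,\bar C_{\Pro\,x}$. For every $i\in\ZZ/N\ZZ$, the space $I\cap\cF_r^i$ is spanned by the $\bar C_x$ with $H_i(x)\leq r$. Consequently $\Pro^N=1$ and $H_i(\Pro\,x)=H_{i+1}(x)$.
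\end{lemma}

\begin{proof}
By Theorem~\ref{thm:lusztig}(2), the kernel of the projection is spanned by the $C_w$ with $w\notin X$. Together with~\eqref{eq:rot}, this gives the first sentence. For $i<N$, Lemma~\ref{lem:deg} and Theorem~\ref{thm:lusztig}(2) show that $\cF_r^i$ is spanned by the $C_w$ with $H_i(w)\leq r$, and we project this statement to $I$. The case $i=N$ and the last sentence follow from $c\,\cF_r^{i+1}=\cF_r^i$ and $c^N=1$.
\end{proof}

\section{Theta functions and cyclic descents}\label{sec:theta}

\subsection{Admissible polynomials}

Call a holomorphic function $f\colon(\CC^\times)^L\to V^{\otimes L}$ \dfn{admissible at $i$} if, for each $r\geq0$, its image modulo $\cF_r^i$ vanishes to order at least $r+1$ along $z_i=z_{i+1}$. Write $f=\sum_\mu f_\mu z^\mu$. Let $\gamma_i\in\ZZ^L$ have entry $-1$ in position $i$, entry $1$ in position $i+1$, and zeros elsewhere. Applying powers of $z_{i+1}\partial/\partial z_{i+1}$ and setting $z_i=z_{i+1}$ shows that admissibility at $i$ means
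\begin{equation}\label{eq:adm}
\sum_{s\in\ZZ}P(s)f_{\mu+s\gamma_i}\in\cF_r^i\quad\text{for all $\mu$, all $r$, and all polynomials $P$ of degree at most $r$.}
\end{equation}
Put $a_i(\mu):=\mu_{i+1}-\mu_i$, so that
\[
\|\mu+s\gamma_i\|^2=\|\mu\|^2+2s(s+a_i(\mu)).
\]
For $a\geq0$ we will use $P_a(s):=\binom{s+a}{a}$. This polynomial has degree $a$, equals $1$ at $s=0$, and vanishes at all other integers $s$ with $s(s+a)\leq0$.

The next lemma is a form of standard monomial theory, proved by the usual induction~\cite{Ses}. Compare~\cite{SS} for Grassmannians, and~\cite{Naoi} for the resulting relation between energy and graded characters. Let $\mathcal C\subseteq V[z]$ consist of the vectors $\kappa(z)g(z)e_\omega$ with $\kappa\in\CC[z]$ and $g\in G(\CC[z])$. Let $\Delta_{b,a}$ be the function on $V[z]$ extracting the coefficient of $z^ae_b$.

\begin{lemma}\label{lem:smt}
The products $\Delta_{w_1,\mu_1}\cdots\Delta_{w_L,\mu_L}$, over all $w\in B^L$ and $\mu\in\ZZ_{\geq0}^L$ with $H_i(w)\leq a_i(\mu)$ for $i<L$, are linearly independent on $\mathcal C$.
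\end{lemma}

\begin{proof}
Let $G^+$ be the positive Borel subgroup. For $\sigma=(b,a)\in B\times\ZZ_{\geq0}$, consider the vectors $\kappa g\,z^ae_b\in\mathcal C$ with $\kappa\in\CC[z]$, $g\in G(\CC[z])$, and $g(0)\in G^+$. Let $Y_\sigma$ be their closure in the Zariski topology defined by the $\Delta$'s.

The set $Y_\sigma$ is irreducible. Indeed, write $g=g'\,g(0)$, and note that the family $g'(tz)$, $t\in\CC$, joins $g'$ to the identity. It follows that any two of our vectors lie in a family of such vectors parametrized by the product of an affine space with $G^+$.

Write $\sigma\preceq\sigma'$ if $Y_{\sigma'}\subseteq Y_\sigma$. For $\sigma'=(b',a')$ this is equivalent to $z^{a'}e_{b'}\in Y_\sigma$. Root vectors $E_\beta$ have square zero on $V$. By taking $\kappa=z$, and by letting $t\to0$ in $t\exp(t^{-1}E_{\alpha_j})$ and $t\exp(t^{-1}zE_\beta)$, we get
\begin{equation}\label{eq:steps}
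(b,a)\preceq(b,a+1),\qquad (b,a)\preceq(b+\alpha_j,a),\qquad(b,a)\preceq(b+\beta,a+1),
\end{equation}
provided the root vector in question does not kill $e_b$.

We claim that $(b,a)\preceq(b',a')$ whenever $a'-a\geq H(bb')$. For a highest weight word $bb'$, this follows from~\eqref{eq:steps} and the definition of $\deg$. It remains to see that each $\tilde f_j$ preserves the claim. If $\tilde f_j$ lowers $b$, use the middle relation in~\eqref{eq:steps}. If it lowers $b'$, then $\langle b,\alpha_j^\vee\rangle\leq0$, so $e_b$ is fixed by the root subgroup of $-\alpha_j$. The product of $G^+$ with this subgroup is dense in the $j$th minimal parabolic subgroup. We may therefore let $g(0)$ range over that parabolic subgroup without changing $Y_{b,a}$. So $Y_{b,a}$ is stable under the $j$th simple reflection, which sends $e_{b'}$ to a multiple of $e_{b'-\alpha_j}$. This proves the claim.

Finally, we show by induction on $L$ that the products $\Delta_{\sigma_1}\cdots\Delta_{\sigma_L}$ with $\sigma\preceq\sigma_1\preceq\cdots\preceq\sigma_L$ are independent on $Y_\sigma$. The function $\Delta_{b',a'}$ vanishes on $Y_{b,a}$ unless $a'>a$, or $a'=a$ and $b'\geq b$. Given a nontrivial relation, choose among the indices $\sigma_1$ occurring in it one, say $\sigma'$, that is maximal in this lexicographic order. On $Y_{\sigma'}$ only the terms with $\sigma_1=\sigma'$ survive. By irreducibility we may divide by $\Delta_{\sigma'}$, and this contradicts the induction hypothesis. Taking $\sigma=(b,0)$ with $b$ the lowest weight proves the lemma.
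\end{proof}

The symmetric group $\mathfrak S_L$ permutes both variables and tensor factors. We call $f$ \dfn{equivariant} if $f_{\sigma\mu}=\sigma f_\mu$ for all $\sigma\in\mathfrak S_L$.

\begin{lemma}\label{lem:poly}
Let $\lambda\in\ZZ^L$ be weakly increasing and let $y\in\bigcap_{i<L}\cF^i_{a_i(\lambda)}$. There is an equivariant Laurent polynomial $f$, admissible at all $i<L$, such that $f_\lambda=y$ and every exponent of $f$ outside $\mathfrak S_L\lambda$ has smaller norm than $\lambda$.
\end{lemma}

\begin{proof}
Multiplying by a power of $z_1\cdots z_L$, we may assume $\lambda_1\geq0$. Let $\mathcal P$ be the space of equivariant admissible polynomials that are homogeneous of degree $D=\sum\lambda_i$. Order the weakly increasing $\mu\in\ZZ_{\geq0}^L$ with sum $D$ by norm, breaking ties so that $\lambda$ comes first among those of its norm.

If $\mu$ is the last of these that occurs in some $f\in\mathcal P$, then~\eqref{eq:adm} with $P=P_{a_i(\mu)}$ gives $f_\mu\in\cF^i_{a_i(\mu)}$. Hence, by Theorem~\ref{thm:lusztig}(2),
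\[
\dim\mathcal P\leq\sum_\mu\dim\bigcap_{i<L}\cF^i_{a_i(\mu)}=\#\{(w,\mu):H_i(w)\leq a_i(\mu)\text{ for all }i<L\}.
\]
If equality holds, then every permitted leading coefficient is attained, and the lemma follows.

For $\psi=\kappa ge_\omega\in\mathcal C$, the polynomial $\psi(z_1)\otimes\cdots\otimes\psi(z_L)$ is equivariant. It is also admissible. Indeed, the coefficient of $(z_{i+1}-z_i)^r$ in $g(z_i)^{-1}g(z_{i+1})e_\omega$ lies in $\mathcal U_re_\omega$, so we can apply Lemma~\ref{lem:deg} and the $G$-stability of $\cF_r$. The part of degree $D$ therefore lies in $\mathcal P$. Its coefficient of $z^\mu e_w$ is $\prod_i\Delta_{w_i,\mu_i}(\psi)$, so Lemma~\ref{lem:smt} gives the reverse inequality.
\end{proof}

\subsection{Formal theta functions}

For the rest of this section $L=N$, and $\cF_r^i$ stands for its intersection with $I$. Fix a \dfn{level} $\ell\geq1$. Let $\gamma_N:=(1,0,\ldots,0,-1)$ and $a_N(\mu):=\mu_1+\ell-\mu_N$. The reflections $s_i\mu:=\mu-a_i(\mu)\gamma_i$, for $i\in\ZZ/N\ZZ$, generate the affine symmetric group $W$. It acts on $I$, with $s_i$ exchanging factors $i$ and $i+1$.

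The \dfn{alcove} $\cA:=\{\lambda\in\ZZ^N:a_i(\lambda)\geq0\text{ for all }i\}$ is a fundamental domain for $W$. The stabilizer of $\lambda\in\cA$ is generated by the $s_i$ with $a_i(\lambda)=0$. The map $\tilde c\mu:=(\mu_2,\ldots,\mu_N,\mu_1+\ell)$ satisfies $a_i(\tilde c\mu)=a_{i+1}(\mu)$, and together with $W$ it generates $\mathfrak S_N\ltimes\ell\ZZ^N$.

For a function $\phi\colon\ZZ^N\to I[[p]]$, consider the conditions
\begin{equation}\tag{$\mathrm E_i$}
\sum_{s\in\ZZ}P(s)\,p^{2s(s+a_i(\mu))}\phi(\mu+s\gamma_i)\in\cF^i_r((p))\quad\text{for all $\mu$, $r$, and $\deg P\leq r$.}
\end{equation}
For $J\subseteq\ZZ/N\ZZ$, let $W_J$ be generated by the $s_i$ with $i\in J$, and call $\mu$ \dfn{$J$-dominant} if $a_i(\mu)\geq0$ for all $i\in J$. We define two spaces:
\begin{itemize}
\item $\cE_J$ consists of the $W_J$-equivariant $\phi$ satisfying $(\mathrm E_i)$ for all $i\in J$;
\item $\cK_J$ consists of the $W_J$-equivariant $\eta\colon\ZZ^N\to I$ with $\eta(\mu)\in\cF^i_{a_i(\mu)}$ for all $i\in J$ and all $J$-dominant $\mu$.
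\end{itemize}
We abbreviate a subscript $\{i\}$ to $i$.

\begin{lemma}\label{lem:lift}
For every $J$, including $J=\ZZ/N\ZZ$, setting $p=0$ maps $\cE_J$ onto $\cK_J$.
\end{lemma}

\begin{proof}
Taking $P=P_{a_i(\mu)}$ in $(\mathrm E_i)$ shows that the image lies in $\cK_J$. We prove surjectivity in three steps.

\emph{Step 1: proper subsets $J$.} Using $\tilde c$ and $c$, we may assume that $N\notin J$. Then $J$ divides the factors into consecutive blocks. Let $\eta\in\cK_J$, and let $\lambda$ be $J$-dominant. Apply Lemma~\ref{lem:poly} in each block, take a linear combination of tensor products, and project to $I$. This gives a $W_J$-equivariant Laurent polynomial $f^\lambda$, admissible at each $i\in J$, with $f^\lambda_\lambda=\eta(\lambda)$ and with all exponents outside $W_J\lambda$ of smaller norm. Put
\[
\phi(\mu):=\sum_\lambda p^{\|\lambda\|^2-\|\mu\|^2}f^\lambda_\mu.
\]
The sum converges in $I[[p]]$, because only finitely many $\lambda$ have a given norm. By~\eqref{eq:adm} we have $\phi\in\cE_J$, and its constant term is $\eta$.

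Since $\cE_J\subseteq\cE_i$, we obtain in particular
\begin{equation}\label{eq:KJ}
\cK_J\subseteq\cK_i\qquad\text{for $J$ proper and }i\in J.
\end{equation}
In the remaining steps, $J$ ranges over the subsets of size one or two. These are proper because $N\geq3$.

\emph{Step 2: a comparison.} Suppose we are given $W_J$-equivariant functions $\eta_J\colon\ZZ^N\to I$ with $\eta_J-\eta_i\in\cK_i$ for $i\in J$. Suppose also that $\eta$ is $W$-equivariant and that
\begin{equation}\label{eq:cong}
\eta(\mu)-\eta_i(\mu)\in\cF^i_{a_i(\mu)}
\end{equation}
for all $i$ and all $\mu\in\cA$. We claim that $\eta-\eta_J\in\cK_J$ for every $J$.

It suffices to prove~\eqref{eq:cong} for all pairs $(\mu,i)$ with $a_i(\mu)\geq0$. We induct on the number of reflecting hyperplanes strictly separating $\mu$ from the interior of the real alcove. If $\mu\notin\cA$, choose $j$ with $a_j(\mu)<0$ and put $J=\{i,j\}$. The induction hypothesis applies to the $J$-dominant point $\mu^+$ of $W_J\mu$. It gives $(\eta-\eta_J)(\mu^+)\in\cF^{i'}_{a_{i'}(\mu^+)}$ for both $i'\in J$. So the function that equals $\eta-\eta_J$ on $W_J\mu$ and vanishes elsewhere lies in $\cK_J$. By~\eqref{eq:KJ}, its value at $\mu$ lies in $\cF^i_{a_i(\mu)}$. Adding $(\eta_J-\eta_i)(\mu)$ gives~\eqref{eq:cong}.

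\emph{Step 3: lifting one order at a time.} Let $\eta^0\in\cK_{\ZZ/N\ZZ}$. For each $k\geq1$ we construct a $W$-equivariant $\phi$ with constant term $\eta^0$, together with $\phi_J\in\cE_J$ such that $\phi_J\equiv\phi\pmod{p^k}$. For $k=1$, Step~2 with all $\eta_J=0$ shows that $\eta^0\in\cK_J$, and Step~1 supplies the $\phi_J$.

Given these data for $k$, let $\eta_J$ be the coefficient of $p^k$ in $\phi_J-\phi$. For $i\in J$ we have $p^{-k}(\phi_J-\phi_i)\in\cE_i$, and hence $\eta_J-\eta_i\in\cK_i$. Therefore, for $\lambda\in\cA$ and all $i,j$,
\[
\eta_i(\lambda)-\eta_j(\lambda)\in\cF^i_{a_i(\lambda)}+\cF^j_{a_j(\lambda)}.
\]
By Lemma~\ref{lem:basis}, this says that the coefficient of $\bar C_x$ in $\eta_i(\lambda)$ is the same for all $i$ with $H_i(x)>a_i(\lambda)$. Define $\eta(\lambda)$ to have this common coefficient, or coefficient zero if there is no such $i$. Then~\eqref{eq:cong} holds on $\cA$.

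If $a_i(\lambda)=0$, then $s_i$ fixes $\eta_i(\lambda)$ and fixes $\cF_0^i$ pointwise, so it fixes $\eta(\lambda)$. Thus $\eta$ extends to a $W$-equivariant function. By Steps~2 and~1, $\eta-\eta_J$ is the constant term of some $\chi_J\in\cE_J$. Now $\phi+p^k\eta$ and the $\phi_J+p^k\chi_J$ are the data for $k+1$.

The limit of the functions $\phi$ satisfies every $(\mathrm E_i)$, because the exponents of $p$ in each of these conditions are bounded below.
\end{proof}

\subsection{Modular invariance}

Let $A$ be the finite-dimensional space of $\mathfrak S_N$-equivariant functions $(\ZZ/\ell\ZZ)^N\to I$. Equivalently, $A$ consists of the $W$-equivariant functions on $\ZZ^N$ with $\phi(\tilde c\mu)=c\,\phi(\mu)$. For $\phi\in A$, $u\in\CC^N$, and $\operatorname{Im}\tau>0$, put
\[
\Theta_\phi(u;\tau):=\sum_{\mu\in\ZZ^N}\phi(\mu)\,p^{\|\mu\|^2}z^\mu,\qquad p=e^{\pi\ii\tau/\ell},\quad z_i=e^{2\pi\ii u_i}.
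\]
Let $A_\tau$ be the space of those $\phi$ for which $\Theta_\phi$ is admissible at $1$. This is a condition on orders of vanishing along the hyperplane $u_1=u_2$. For $a\in\ZZ_{\geq0}^N$, put $I_a:=\bigcap_{i=1}^N\cF^i_{a_i}$, and let
\[
A_\infty:=\{\phi\in A:\phi(\lambda)\in I_{a(\lambda)}\text{ for all }\lambda\in\cA\}.
\]

\begin{lemma}\label{lem:limit}
An operator of finite order on $A$ that preserves every $A_\tau$ also preserves $A_\infty$. For all but countably many $\tau$, its traces on $A_\tau$ and $A_\infty$ are equal.
\end{lemma}

\begin{proof}
By~\eqref{eq:adm}, $A_\tau$ is cut out by linear equations whose coefficients are holomorphic in $|p|<1$. Up to powers of $p$, these are the equations $(\mathrm E_1)$.

We first show that $A_\infty$ is the space of constant terms of their solutions in $A[[p]]$. By $\tilde c$-equivariance, such a solution satisfies all $(\mathrm E_i)$, so its constant term lies in $A_\infty$. Conversely, Lemma~\ref{lem:lift} lifts any element of $A_\infty$ to some $\phi\in\cE_{\ZZ/N\ZZ}$. Keep the values of $\phi$ on $\{0\leq\sum\mu_i<\ell\}$, and redefine the others by $\phi(\tilde c\mu)=c\,\phi(\mu)$. The group $W$ and the conditions $(\mathrm E_i)$ relate only points with the same coordinate sum. So the result is a solution in $A[[p]]$ with the same constant term.

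Outside a discrete subset of the disc, the equations have their generic rank, and their solution space varies continuously. The solutions over the ring of convergent power series form a direct summand, whose completion is the module of formal solutions. Hence $A_\tau\to A_\infty$ in a Grassmannian as $p\to0$. The trace of an operator of finite order is constant on a connected continuous family of stable subspaces, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $N=dk$ and $\zeta=e^{2\pi\ii/d}$. For every $\ell\geq0$,
\begin{equation}\label{eq:trace}
\sum_a\zeta^{\sum_i ia_i}\dim I_a=\sum_{a:\ a_{i+k}=a_i\ \forall i}\tr(c^k\mid I_a),
\end{equation}
where both sums are over $a\in\ZZ_{\geq0}^N$ with $\sum_i a_i=\ell$.
\end{lemma}

\begin{proof}
If $\ell=0$, then $\mathfrak S_N$ fixes $I_0$ pointwise, and the two sides agree. If $d\nmid\ell$, the sum on the right is empty. Rotating $a$ multiplies each term on the left by $\zeta^{\ell}\neq1$, so that sum vanishes too.

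Now suppose that $\ell\geq1$ and $d\mid\ell$. With $\mathbf 1=(1,\ldots,1)$, define operators on $A$ by
\[
Q\phi(\mu):=\zeta^{-\sum\mu_i}\phi(\mu),\qquad T\phi(\mu):=\phi\bigl(\mu+\tfrac\ell d\mathbf 1\bigr),\qquad\widehat\phi(\nu):=\sum_{\mu\bmod\ell}e^{-2\pi\ii\mu\cdot\nu/\ell}\phi(\mu).
\]
Then $\widehat{Q\phi}=T\widehat\phi$. Poisson summation gives the classical transformation law
\[
\Theta_\phi(u/\tau;-1/\tau)=\Bigl(\frac{\tau}{\ii\ell}\Bigr)^{N/2}e^{\pi\ii\ell\sum u_i^2/\tau}\,\Theta_{\widehat\phi}(u;\tau).
\]
Orders of vanishing along $u_1=u_2$ are unchanged by rescaling $u$ and by multiplying by a nowhere vanishing function. So $\phi\mapsto\widehat\phi$ maps $A_{-1/\tau}$ onto $A_\tau$. The operator $Q$ translates $u$ by $-\mathbf 1/d$, so it preserves every $A_\tau$. Hence $T$ does too, and $\tr(Q\mid A_{-1/\tau})=\tr(T\mid A_\tau)$. Choosing $\tau$ generically, Lemma~\ref{lem:limit} gives
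\[
\tr(Q\mid A_\infty)=\tr(T\mid A_\infty).
\]

We compute both traces. The space $A_\infty$ is the direct sum of one copy of $I_{a(\lambda)}$ for each $\tilde c$-orbit in $\cA$. These orbits are free, and $\tilde c^N$ is translation by $\ell\mathbf 1$. So a sum over the orbits is $1/N$ times a sum over the pairs $(a(\lambda),\lambda_N\bmod\ell)$.

Since $\sum\lambda_i=N\lambda_N-\sum_{i<N}ia_i(\lambda)$, the trace of $Q$ is $\ell/N$ times the left side of~\eqref{eq:trace}. The operator $T$ permutes the summands. It stabilizes the summand of $\lambda$ when $\lambda+\frac\ell d\mathbf 1=\tilde c^{\,j}\lambda$ for some $j$. Comparing coordinate sums forces $j=k$, and then the condition says that $a(\lambda)$ has period $k$. In that case $T$ acts on the summand as $c^k$. So the trace of $T$ is $\ell/N$ times the right side of~\eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
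By Lemma~\ref{lem:basis}, promotion preserves $\cdes$, and $I_a$ is spanned by the $\bar C_x$ with $H_i(x)\leq a_i$ for all $i$. Also, if $\Pro^kx=x$, then the sequence $(H_i(x))_i$ has period $k$. Multiplying~\eqref{eq:trace} by $t^\ell$ and summing over $\ell$ therefore gives
\[
\frac{\sum_{x\in X}t^{\cdes(x)}\zeta^{\maj(x)}}{\prod_{i=1}^N(1-t\zeta^i)}=\frac{\epsilon^k\sum_{\Pro^kx=x}t^{\cdes(x)}}{(1-t^d)^k}.
\]
The denominators are equal, and $\epsilon^k=\zeta^{N\langle\omega,\rho^\vee\rangle}=\pm1$ when $X\neq\emptyset$. Comparing coefficients of $t^r$ gives the required evaluation at $\zeta$. Galois conjugation gives it at the other primitive $d$th roots of unity.
\end{proof}

With Lemma~\ref{lem:spin}, this proves the refined cyclic sieving in Theorem~\ref{thm:cdes}. The comparison with $\Omega(q)$ is made in the next section.

\section{The symplectic group and the Narayana statistic}\label{sec:symp}

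\subsection{Symplectic representations}

Let $\bar U$ be a symplectic space of dimension $2n-2$. We use the following case of Howe duality~\cite[\S3.8]{Howe}. The Lie algebra $\mathfrak{sp}_{2m}$ acts on $(\bigwedge\bar U)^{\otimes m}$, commuting with $\mathrm{Sp}(\bar U)$, and the zero weight space is $(\bigwedge^{n-1}\bar U)^{\otimes m}$. Up to signs, its simple raising operators are the polarization operators from factor $j+1$ to factor $j$, and multiplication by the symplectic bivector in factor $m$. The space $Z$ of $\mathfrak{sp}_{2m}$-invariants is the irreducible $\mathrm{Sp}(\bar U)$-module of highest weight $(m^{n-1})$.

The character $\chi$ of $Z$ satisfies the following identities~\cite{Pro88,Pro90,Ste}:
\begin{align}
\chi(q,q^2,\ldots,q^{n-1})&=q^{-m\binom n2}\Omega(q),\qquad \dim Z=\Omega(1)=\#\mathcal D_n^m,\label{eq:proctor}\\
\chi(z_1,\ldots,z_{n-1})&=(z_1\cdots z_{n-1})^{-m}\sum_{\lambda_1\leq m}s_{2\lambda}(z_1,\ldots,z_{n-1}).\label{eq:branch}
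\end{align}
Together they give $\sum_j\Nar_j(q)=\Omega(q)$.

We choose $\bar U$ as follows. Let $y_1,\ldots,y_{2n}$ be the standard basis of $\CC^{2n}$, and put $u_a:=\ii^ay_a$ for $1\leq a\leq2n$. Reading the indices of the $u_a$ modulo $2n$, put $\beta_a:=u_a-u_{a+1}$. On the span $U$ of the $\beta_a$, define a skew form by $\langle\beta_a,\beta_{a+1}\rangle=1$, with nonadjacent $\beta$'s orthogonal. Its radical is spanned by
\[
\beta_*:=\beta_1+\beta_3+\cdots+\beta_{2n-1}.
\]
Let $\bar U:=U/\CC\beta_*$. We identify $\bigwedge^{n-1}\bar U$ with $\beta_*\wedge\bigwedge^{n-1}U\subseteq\bigwedge^n\CC^{2n}$.

The shift $g\colon u_a\mapsto u_{a-1}$ preserves the form and negates $\beta_*$. It therefore defines an element of $\mathrm{Sp}(\bar U)$, whose eigenvalues are the $2n$th roots of unity other than $\pm1$.

\subsection{The canonical basis at a fourth root of unity}

Let $V$ be the spin representation, and set $v=\ii$ in Theorem~\ref{thm:lusztig}. For a sign matrix $w$ of weight zero, let $R_j(w)$ be the set of the $n$ positions of the plus signs in row $j$. Let $y_R$ be the wedge product of the $y_a$ with $a\in R$, in increasing order. We identify $\xi_x$ with the vector
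\[
\sum_w\xi_x(e_w)\,y_{R_1(w)}\otimes\cdots\otimes y_{R_m(w)}\in\bigl(\textstyle\bigwedge^n\CC^{2n}\bigr)^{\otimes m}.
\]
By Theorem~\ref{thm:lusztig}(1), the term $w=x$ has coefficient $1$ and all other terms have $w<x$. So these vectors are linearly independent.

\begin{lemma}\label{lem:Z}
The $\xi_x$, for $x\in\mathcal D_n^m$, form a basis of $Z$, and $\xi_{\Pro\,x}=\ii^{m(n-1)}g\,\xi_x$.
\end{lemma}

\begin{proof}
For $j<m$, the operator $\mathsf K_j$ acts on a column by $-1$ if its signs in rows $j,j+1$ differ, and by $1$ otherwise. So $\mathsf F_j$ acts in column $a$ with the sign $(-1)^t$, where $t$ counts the plus signs in rows $j,j+1$ to the left of column $a$. These are the signs of the exterior algebra. Thus $\xi_x\circ\mathsf F_j=0$ says that $\xi_x$ is killed by the polarization operator $\sum_a(y_a\wedge)\otimes\partial/\partial y_a$ on factors $j,j+1$. So $\xi_x$ is a highest weight vector of weight zero for $\mathrm{SL}_m$, and hence is $\mathrm{SL}_m$-invariant. In particular, permuting its $m$ factors changes it at most by a sign.

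Next fix all rows but the last. Then $\xi_x$ restricts to an invariant functional for the quantum $\mathfrak{sl}_2$ attached to $\alpha_m$. Such functionals have a basis indexed by the noncrossing perfect matchings $M$ of $\{1,\ldots,2n\}$, in which an arc $a<b$ contributes $1$ for the signs $+-$, contributes $-v$ for $-+$, and contributes $0$ otherwise~\cite{FrK}. This basis is unitriangular over $\ZZ[v]$, so the expansion in it specializes to $v=\ii$. Exactly $(b-a-1)/2$ arcs are nested under the arc $a<b$. So the vector attached to $M$ is
\[
\bigwedge_{(a<b)\in M}(y_a-\ii^{\,b-a}y_b)=\bigwedge_{(a<b)\in M}\ii^{-a}(u_a-u_b),
\]
with the arcs ordered by their left endpoints.

The vectors $u_a-u_b=\beta_a+\cdots+\beta_{b-1}$ of two noncrossing arcs are orthogonal. Each arc joins positions of opposite parity, so $\beta_*$ is a signed sum of these vectors. The displayed wedge product therefore spans the top exterior power of a Lagrangian subspace of $\bar U$. In particular, its product with the symplectic bivector is zero.

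Thus the last factor of $\xi_x$ lies in $\bigwedge^{n-1}\bar U$, and by symmetry so does every factor. On multiples of $\beta_*$, the polarization operators induce those of $\bar U$. So $\xi_x$ has weight zero and is killed by all simple raising operators of $\mathfrak{sp}_{2m}$, which means that $\xi_x\in Z$. By~\eqref{eq:proctor}, the $\xi_x$ form a basis.

It remains to evaluate the factor $\epsilon\,\ii^{(2\rho,w_1)}$ in~\eqref{eq:rot}. For $w_1=\omega$ it is $(-1)^{m(m+1)/2}\ii^{m^2}=(-\ii)^m$. Changing the $j$th sign of $w_1$ changes the exponent by $2(2m-2j+1)$, and so negates the factor. Hence $\xi_{\Pro\,x}$ is obtained from $\xi_x$ by applying, in each of the $m$ factors, the map
\[
y_R\longmapsto\begin{cases}-\ii\,y_{R-1}&\text{if }1\in R,\\ \ii\,y_{R-1}&\text{if }1\notin R,\end{cases}
\]
where $R-1$ is taken modulo $2n$. This map is $\ii^{n+1}\bigwedge^ng$. Since $g\beta_*=-\beta_*$, it acts on $\bigwedge^{n-1}\bar U$ as $\ii^{n-1}\bigwedge^{n-1}g$.
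\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:cdes}]
We now compute as in~\cite[\S4]{HKP}. Let $\zeta=e^{\pi\ii k/n}$. By Lemma~\ref{lem:Z} and~\eqref{eq:proctor}, the number of fixed points of $\Pro^k$ on $\mathcal D_n^m$ is
\[
\ii^{km(n-1)}\chi(\zeta,\ldots,\zeta^{n-1})=\ii^{km(n-1)}\zeta^{-m\binom n2}\Omega(\zeta)=\Omega(\zeta).
\]
By Theorem~\ref{thm:general}, it is also $\sum_r\Eul_r(\zeta)$. This holds for all $k$, which proves the congruence and Conjecture~\ref{conj}.
\end{proof}

\subsection{The Narayana grading}

\begin{proof}[Proof of Theorem~\ref{thm:nar}]
The first assertion is in Lemma~\ref{lem:spin}, and the last was noted after~\eqref{eq:branch}. We prove the cyclic sieving statement.

The images of the $\beta_a$ with $a$ even and with $a$ odd span complementary Lagrangian subspaces $\bar U_1$ and $\bar U_0$, respectively. Give $\bar U_i$ degree $i$. Let $D_t\in\mathrm{Sp}(\bar U)$ act by $t$ on $\bar U_1$ and by $t^{-1}$ on $\bar U_0$. Then $Z=\bigoplus_jZ_j$ is graded, and $D_t$ acts on $Z_j$ by $t^{2j-m(n-1)}$. The operator $g^2$ preserves this grading.

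The same grading is induced by giving the basis $\beta_1,\ldots,\beta_{2n-1},u_{2n}$ of $\CC^{2n}$ the degrees $0,1,\ldots,0,1$. In this basis, the monomial indexed by a sign matrix $w$ has degree $\nar(w)$. The vector $y_a$ is a nonzero multiple of the sum of the basis vectors in positions $a,\ldots,2n$. Moving plus signs to the right lowers a word in our order. So, in the new basis too, $\xi_x$ has a nonzero term indexed by $x$, and its other terms are indexed by words $w<x$.

Let $\xi'_x\in Z$ be the homogeneous component of $\xi_x$ of degree $\nar(x)$. It has the same leading term as $\xi_x$, so the $\xi'_x$ with $\nar(x)=j$ form a basis of $Z_j$. Since $\Pro^2$ preserves $\nar$, Lemma~\ref{lem:Z} gives
\[
\xi'_{\Pro^2x}=(-1)^{m(n-1)}g^2\xi'_x.
\]

Now let $\zeta=e^{2\pi\ii k/n}$. The space $\bar U_1$ is spanned by $\beta_2,\beta_4,\ldots,\beta_{2n}$, subject only to the relation that their sum is zero, and $g^2$ permutes these vectors cyclically. So $D_tg^{2k}$ has eigenvalues $t\zeta,\ldots,t\zeta^{n-1}$ on $\bar U_1$. Using~\eqref{eq:branch} and $\zeta^{\binom n2}=(-1)^{k(n-1)}$, we obtain
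\[
\sum_{\Pro^{2k}x=x}t^{2\nar(x)}=(-1)^{km(n-1)}t^{m(n-1)}\chi(t\zeta,\ldots,t\zeta^{n-1})=\sum_jt^{2j}\Nar_j(\zeta).
\]
Comparing coefficients of $t^{2j}$ completes the proof.
\end{proof}

\section{Future directions}\label{sec:future}

\subsection{A common refinement}

We do not know a sieving polynomial for the fans with prescribed values of both $\nar$ and $\cdes$. The major index does not provide one. For $m=1$ and $n=4$, the paths with $\nar=1$ and $\cdes=3$ form a free orbit of $\Pro^2$ on which $\maj$ has constant parity. Our two proofs use different values of the quantum parameter, and we see no way to combine them.

\subsection{Explicit formulas}

For $m=1$, the polynomials $\Eul_r(q)$ have a product formula~\cite{ALPU}. A determinantal formula for general $m$ would be useful. More generally, a formula for the individual traces $\tr(c^k\mid I_a)$ would count the symmetric fans with a prescribed vector $(H_1,\ldots,H_{2n})$. Lemma~\ref{lem:trace} determines only the sum of these traces at each level.

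\subsection{Other crystals}

Beyond Lemma~\ref{lem:poly}, Section~\ref{sec:theta} uses only a basis with the properties in Lemma~\ref{lem:basis} and the symmetry of $\cF_0$. Local energy functions exist for Kirillov--Reshetikhin crystals in general, so it is natural to ask whether Theorem~\ref{thm:general} extends to them.

\end{document}
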